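\documentclass[runningheads]{llncs}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{observation}{Observation}
\newcommand{\pre}[1]{{}^\bullet #1}
\newcommand{\post}[1]{{#1}^\bullet}
\newcommand{\swap}{\mathrm{swap}}
\newcommand{\BD}{\mathit{BD}}
\newcommand{\Nat}{\mathbb{N}}

\title{A Short Proof that Maximal Abstract Processes Detect Conflict}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Maximal Abstract Processes Detect Conflict}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Van Glabbeek, Goltz and Schicke proved that a structural conflict net is
conflict-free if and only if it has exactly one maximal process up to the
swapping equivalence of Best and Devillers. We give a short, self-contained
proof of both directions, for nets of any cardinality. It rests on two facts.
Swapping never changes the order in which transitions take tokens from a given
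place. And finitely many swaps turn a maximal process into an extension of any
finite process that agrees with it on these orders. The characterisation of
processes by firing sequences, on which the earlier proofs depend, is not
needed.
\end{abstract}

\section{Introduction}\label{sec-intro}

This paper concerns the question whether the absence of conflict in a Petri
net can be read off from the number of its complete runs. For structural
conflict nets the answer is known to be positive, and our aim is a simple proof
of this fact. We first recall the background and the existing proofs.

Petri modelled a run of a condition/event system by a \emph{process}, an
acyclic net recording which transitions occurred and which tokens they used
\cite{Pet77}. Goltz and Reisig carried this notion over to place/transition
systems \cite{GR83}. Their \emph{GR-processes} tell apart tokens lying in the
same place, so even a net without conflicts can have several maximal ones.
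Goltz therefore asked for a more abstract notion, under which a net has a
single maximal process precisely when it is conflict-free \cite{Gol86}.

Best and Devillers introduced \emph{swapping}, which exchanges the futures of
two tokens that lie in the same place \cite{BD87}. The resulting equivalence
classes of GR-processes are called \emph{BD-processes}. They do not meet
Goltz's requirement on all nets. Van Glabbeek, Goltz and Schicke showed that
they do meet it on \emph{structural conflict nets}, in which transitions with a
common preplace are never enabled as a step. The main theorem of \cite{GGS11b}
(Corollary~1 there) says that for such a net $N$ the following are equivalent:
\begin{itemize}
\item $N$ is conflict-free;
\item $N$ has exactly one maximal GR-process up to swapping equivalence;
\item $N$ has exactly one maximal BD-process.
\end{itemize}

The proof is spread over two papers. That a conflict yields inequivalent
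maximal processes is shown in \cite{GGS11a}, by translating processes into
equivalence classes of firing sequences. The converse is shown in
\cite{GGS11b}. There a confluence property of firing sequences is transported
to processes through two auxiliary notions of run, and the notions of
maximality are then reconciled by pushing a transition through a series of
commuting diamonds. The simplest treatment we know of is the journal version
\cite{GGS21}. Using a preorder suggested by Vogler, it proves the converse
directly on processes, but it still takes the first direction from
\cite{GGS11a}.

Here we prove the whole theorem from the definitions, with one invariant and
one induction. In a process of a structural conflict net, the transition
occurrences that take tokens from a place $s$ are linearly ordered, so they
spell a word, the \emph{log} of $s$. Swapping does not change logs, and the two
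ways of resolving a conflict give different logs. This settles the first
direction. For the rest we perform the swaps in a maximal, possibly infinite,
process rather than in its finite approximations. Swapping preserves
maximality, so we can adjust a maximal process to a given finite one, one
transition occurrence at a time. This yields both the converse and the
coincidence of the two notions of maximality. No equivalence on firing
sequences, no runs and no diamond lemma are involved.

Several ingredients have precedents. Working directly on processes, and the
preorder $\sqsubseteq$, come from \cite{GGS21}. Finitely many swaps in an
infinite process already appear in the original definition of swapping
equivalence \cite{BD87}. That transitions with a common preplace cannot be
commuted in a structural conflict net is used, for firing sequences, in
\cite{GGS11a,GGS11b}. The way we use maximality, namely that the tokens of an
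enabled transition cannot all remain untouched, is also found in
\cite{GGS11b}. Logs are the analogue of the projections of a Mazurkiewicz trace
onto sets of pairwise dependent letters \cite{CP85}, and ordering the consumers
of each place is reminiscent of Vogler's executions \cite{Vog91}.

Sections~\ref{sec-basic} to~\ref{sec-conflict} contain the definitions, which
are those of \cite{GGS11b} in lighter notation, and their elementary
consequences. Section~\ref{sec-logs} gives the invariant, and
Section~\ref{sec-main} the induction and the theorem.
Section~\ref{sec-general} is not needed for the theorem. It shows that the
results of \cite{GGS11b,GGS22} on arbitrary nets without binary conflicts can
be obtained in the same way.

\section{Place/transition systems}\label{sec-basic}

A \emph{multiset} over a set $X$ is a function $X\to\Nat$. Inclusion, sum and
difference of multisets are taken pointwise, and sets count as multisets. For a
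map $\pi$ and a set $Y$, we write $\pi(Y)$ for the image of $Y$ counted with
multiplicities.

\begin{definition}\rm
A \emph{net} $N=(S,T,F,M_0)$ consists of disjoint sets $S$ of \emph{places} and
$T$ of \emph{transitions}, arc weights $F:(S\times T)\cup(T\times S)\to\Nat$,
and an \emph{initial marking} $M_0\in\Nat^S$. For each $t\in T$ the multisets
$\pre t:=F(\cdot,t)$ of \emph{preplaces} and $\post t:=F(t,\cdot)$ of
\emph{postplaces} must be finite, and $\pre t$ must be non-empty.
\end{definition}

\begin{definition}\rm
A marking $M\in\Nat^S$ \emph{enables} a finite multiset $G$ of transitions iff
$\sum_t G(t)\cdot\pre t\subseteq M$. A transition $t$ enabled by $M$ can
\emph{fire}, which leads to $M-\pre t+\post t$. A marking is \emph{reachable}
iff finitely many firings lead to it from $M_0$.
\end{definition}

\noindent
From now on $N=(S,T,F,M_0)$ is a net. The sets $S$ and $T$ may be uncountable.

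\section{Processes of place/transition systems}\label{sec-processes}

\begin{definition}\rm
A \emph{(GR-)process} $P=(B,E,A,\pi)$ of $N$ consists of disjoint sets $B$ of
\emph{conditions} and $E$ of \emph{events}, together called \emph{nodes}, a set
$A\subseteq(B\times E)\cup(E\times B)$ of \emph{arcs}, and a labelling $\pi$ of
conditions by places and of events by transitions. We write $\prec$ for the
transitive closure of $A$, and $\pre e$ and $\post e$ for the sets of
conditions with an arc to, respectively from, the event $e$. It is required that
\begin{itemize}
\item each condition has at most one incoming and at most one outgoing arc;
\item $\prec$ is irreflexive, and each node has finitely many
  $\prec$-predecessors;
\item the set $I$ of \emph{initial} conditions, those without incoming arc,
  has $\pi(I)=M_0$;
\item $\pi(\pre e)=\pre{\pi(e)}$ and $\pi(\post e)=\post{\pi(e)}$ for all
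  $e\in E$.
\end{itemize}
An event $e$ \emph{consumes} the conditions in $\pre e$, and $P^\circ$ is the
set of conditions that no event consumes. $P$ is \emph{finite} iff $E$ is
finite.
\end{definition}

\begin{definition}\rm
Let $E'$ be a set of events of $P$ that contains, with each event, all events
preceding it. The restriction $R$ of $P$ to $I\cup E'\cup\bigcup_{e\in
E'}\post e$ is called a \emph{prefix} of $P$, and $P$ an \emph{extension} of
$R$, written $R\leq P$. A process is \emph{maximal} iff it is its only
extension.
\end{definition}

\noindent
Any finitely many nodes of a process lie in a finite prefix. We also use the
following standard facts.

\begin{observation}\rm\label{obs-basic}
Let $P$ be a process.
\begin{itemize}
\item[(a)] If $R\leq P$, then no two conditions of $R^\circ$ are related by
  $\prec$ in $P$. If $e$ is an event outside $R$ and all events preceding $e$
  are in $R$, then $\pre e\subseteq R^\circ$.
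\item[(b)] If $X\subseteq P^\circ$ and $\pi(X)=\pre t$, we can \emph{append} to
  $P$ a fresh event $e$ with $\pi(e)=t$, $\pre e=X$ and fresh conditions
  $\post e$. $P$ is maximal iff no such $X$ and $t$ exist.
\item[(c)] The reachable markings are the markings $\pi(R^\circ)$ with $R$ a
  finite process.
\item[(d)] $P$ has a maximal extension.
\end{itemize}
\end{observation}

\noindent
Items (a) and (b) follow from the definitions, and (c) holds because appending
an event labelled $t$ changes $\pi(R^\circ)$ by firing $t$. Item (d) is Zorn's
lemma, as the union of a chain of processes is a process extending all of
them.\footnote{Each node has finitely many outgoing arcs and lies on a path
from an initial condition. So a process has at most $|S|+\aleph_0$ nodes, and
all nodes may be drawn from one fixed set of larger cardinality.}
There is always a process without events, and it is unique up to
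\emph{isomorphism}, that is, up to renaming of nodes.

\begin{definition}\rm\label{df-swap}
Let $P$ and $Q$ be processes.
\begin{itemize}
\item Let $p,q$ be conditions of $P$ with $\pi(p)=\pi(q)$, $p\not\prec q$ and
  $q\not\prec p$. Then $\swap(P,p,q)$ arises from $P$ by letting the arc
  leaving $p$, if any, start at $q$ instead, and vice versa. We write
  $\approx$ for the equivalence generated by swaps and isomorphisms.
\item $\BD(P)$ is the least class of finite processes that contains the finite
  prefixes of $P$ and is closed under $\approx$ and under taking prefixes.
\item $P\sqsubseteq Q$ iff $\BD(P)\subseteq\BD(Q)$. The processes are
  \emph{swapping equivalent}, $P\approx^\infty Q$, iff $\BD(P)=\BD(Q)$.
\item A \emph{BD-process} is an $\approx^\infty$-class $[P]$. It is
  \emph{maximal} iff it contains every extension of each of its members.
\end{itemize}
\end{definition}

\noindent
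In \cite{GGS11b} our $\approx$ is written $\approx_{\rm s}^*$, and $\BD(P)$ is
presented as a set of $\approx$-classes. Note that $P\sqsubseteq Q$ iff all
finite prefixes of $P$ lie in $\BD(Q)$. In particular, $P\leq Q$ implies
$P\sqsubseteq Q$.

\begin{lemma}\rm\label{lem-swap}
Let $Q$ be a process and $Q'=\swap(Q,p,q)$.
\begin{enumerate}
\item[(1)] The arcs of $Q$ and $Q'$, taken together, contain no cycle. Moreover,
  $Q'$ is a process and $Q=\swap(Q',p,q)$.
\item[(2)] If $R\leq Q$ contains $p$ and $q$, then $\swap(R,p,q)\leq Q'$.
\item[(3)] $Q\approx^\infty Q'$, and $Q$ is maximal iff $Q'$ is.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $D$ be the finite set consisting of $p$, $q$ and their predecessors in
$Q$. As $p$ and $q$ are unordered, $D$ contains no consumer of either. So each
new arc leaves $D$, and no arc, old or new, enters $D$. Hence a cycle would
consist of old arcs only, which is impossible. For the same reason, nodes in
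$D$ keep their predecessors, and other nodes gain predecessors only from $D$.
This gives the second claim.

(2) The new arcs start in $R$, so no arc of $Q'$ enters $R$ from outside.

(3) Each finite prefix of $Q$ is a prefix of a finite $R$ as in (2). Thus
$Q\sqsubseteq Q'$, and by symmetry $Q'\sqsubseteq Q$. Exchanging $p$ and $q$
maps $Q^\circ$ onto $(Q')^\circ$ and preserves labels, so
Observation~\ref{obs-basic}(b) gives the claim on maximality. \qed
\end{proof}

\noindent
Swapping lets us change the tokens that an event uses.

\begin{lemma}\rm\label{lem-rewire}
Let $R\leq Q$, let $e$ be an event of $Q$ with $\pre e\subseteq R^\circ$, and
let $X\subseteq R^\circ$ with $\pi(X)=\pi(\pre e)$.

Then finitely many swaps of conditions in $R^\circ$ turn $Q$ into an extension
of $R$ in which $\pre e=X$.
\end{lemma}
\begin{proof}
As long as $\pre e\neq X$, there are $p\in\pre e\setminus X$ and $q\in
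X\setminus\pre e$ with the same label. By Observation~\ref{obs-basic}(a) we may
swap them. This replaces $p$ by $q$ in $\pre e$, and $R=\swap(R,p,q)$ remains a
prefix. \qed
\end{proof}

\section{Conflicts in place/transition systems}\label{sec-conflict}

The notion of conflict is due to Goltz \cite{Gol86}, and structural conflict
nets were introduced in \cite{GGS11a}.

\begin{definition}\rm
A finite, non-empty multiset $G$ of transitions is \emph{in conflict} in a
marking $M$ iff $M$ does not enable $G$, although $G(t)\cdot\pre t\subseteq M$
for all $t$.
\begin{itemize}
\item $N$ is \emph{conflict-free} iff no $G$ is in conflict in a reachable
  marking, and \emph{binary-conflict-free} iff no $G$ with $|G|=2$ is.
\item $N$ is a \emph{structural conflict net} iff, whenever a reachable marking
  enables a multiset $\{t,u\}$ (possibly with $t=u$), the transitions $t$ and
  $u$ have no common preplace.
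\end{itemize}
\end{definition}

\begin{observation}\rm\label{obs-conflict}
A structural conflict net fails to be conflict-free iff some reachable marking
enables each of two distinct transitions with a common preplace.
\end{observation}

\noindent
Indeed, two such transitions are not enabled together, so they are in conflict.
Conversely, if $G$ is in conflict in $M$, then $M$ enables each member of $G$.
Two distinct members must share a preplace, since otherwise $M$ would
enable~$G$.

\section{Swapping cannot hide a conflict}\label{sec-logs}

For a place $s$, call an event $e$ an \emph{$s$-event} iff $s$ is a preplace of
$\pi(e)$.

\begin{lemma}\rm\label{lem-linear}
Let $P$ be a process of a structural conflict net and $s$ a place.

Then the $s$-events of $P$ are linearly ordered by $\prec$.
\end{lemma}
\begin{proof}
Let $e$ and $f$ be distinct unordered events, and let $R$ be the finite prefix
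formed by the events that precede $e$ or $f$. Then $\pre e$ and $\pre f$ are
disjoint subsets of $R^\circ$. So the reachable marking $\pi(R^\circ)$ enables
$\{\pi(e),\pi(f)\}$, and $\pi(e)$ and $\pi(f)$ have no common preplace. \qed
\end{proof}

\noindent
Since each event has finitely many predecessors, the $s$-events form a sequence
of length at most $\omega$. We use $\leq$ also for the prefix order on words.

\begin{definition}\rm
Let $P$ and $Q$ be processes of a structural conflict net.
\begin{itemize}
\item The \emph{log} $w_s(P)\in T^*\cup T^\omega$ lists the labels of the
  $s$-events of $P$ in the order $\prec$.
\item $P$ \emph{agrees with} $Q$ iff for each place $s$ we have
  $w_s(P)\leq w_s(Q)$ or $w_s(Q)\leq w_s(P)$.
\end{itemize}
\end{definition}

\begin{lemma}\rm\label{lem-log}
Let $P$ and $Q$ be processes of a structural conflict net and $s$ a place.

If $P\sqsubseteq Q$ then $w_s(P)\leq w_s(Q)$. Hence swapping equivalent
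processes have the same logs.
\end{lemma}
\begin{proof}
Before and after a swap the $s$-events are the same, and they are linearly
ordered. The two orders coincide, because a reversed pair would give a cycle,
contrary to Lemma~\ref{lem-swap}(1). So $\approx$ preserves $w_s$. Passing to a
prefix of a process replaces $w_s$ by a prefix of it. Therefore $w_s(R)\leq
w_s(Q)$ for all $R\in\BD(Q)$, and thus for all finite $R\leq P$. As each
$s$-event of $P$ lies in such an $R$, we get $w_s(P)\leq w_s(Q)$. \qed
\end{proof}

\begin{theorem}\rm\label{thm-conflict}
Let $N$ be a structural conflict net that is not conflict-free.

Then $N$ has two maximal processes that are not swapping equivalent.
\end{theorem}
\begin{proof}
By Observations~\ref{obs-conflict} and~\ref{obs-basic}(c) there are a finite
process $P$ and transitions $t\neq u$ with a common preplace $s$, each enabled
by $\pi(P^\circ)$. Append to $P$ an event labelled $t$, respectively $u$, and
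extend the two results to maximal processes. Their logs of $s$ begin with
$w_s(P)\,t$ and $w_s(P)\,u$, so by Lemma~\ref{lem-log} they are not swapping
equivalent. \qed
\end{proof}

\section{Maximal processes absorb finite ones}\label{sec-main}

Both remaining parts of the main theorem follow from the next lemma.

\begin{lemma}\rm\label{lem-absorb}
Let $N$ be a structural conflict net, $Q$ a maximal process and $P$ a finite
process. Suppose that $N$ is conflict-free or that $P$ agrees with $Q$.

Then $P\leq Q'$ for some $Q'\approx Q$. In particular, $P\in\BD(Q)$.
\end{lemma}
\begin{proof}
The last claim follows from the first by Lemma~\ref{lem-swap}(3). We prove the
first by induction on the number of events of $P$. If there are none, it
suffices to rename the nodes of $Q$.

Otherwise let $d$ be a $\prec$-maximal event of $P$, put $t:=\pi(d)$ and
$X:=\pre d$, and let $P_0$ be the prefix formed by the other events. Then
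$X\subseteq P_0^\circ$. If $P$ agrees with $Q$ then so does $P_0$, so the
induction hypothesis applies to $P_0$. As $\approx$ preserves maximality and
logs, we may assume that $P_0\leq Q$.

Call an event of $Q$ a \emph{rival} iff it lies outside $P_0$ and its label
shares a preplace with $t$. Any event of $Q$ that consumes a condition of $X$
is a rival, and there is such an event because $Q$ is maximal. Choose a
$\prec$-minimal rival $e$, and let $s$ be a common preplace of $t$ and
$u:=\pi(e)$. Let $R$ be the finite prefix of $Q$ formed by the events of $P_0$
and those preceding $e$. It contains no rival. Hence
\[
  X\subseteq R^\circ,\qquad \pre e\subseteq R^\circ,\qquad w_s(R)=w_s(P_0).
\]
We claim that $u=t$. The reachable marking $\pi(R^\circ)$ enables each of $t$
and $u$, so for conflict-free $N$ this is Observation~\ref{obs-conflict}. If
$P$ agrees with $Q$, it follows from $w_s(P)=w_s(R)\,t$ and
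$w_s(R)\,u\leq w_s(Q)$.

Thus $\pi(X)=\pi(\pre e)$, and Lemma~\ref{lem-rewire} yields a process
$Q'\approx Q$ with $R\leq Q'$ in which $\pre e=X$. There $e$ and the events of
$P_0$ form a prefix isomorphic to $P$. After renaming nodes, $P\leq Q'$. \qed
\end{proof}

\begin{theorem}\rm\label{thm-free}
Let $N$ be a conflict-free structural conflict net.

Then $N$ has a maximal process, and any two are swapping equivalent.
\end{theorem}
\begin{proof}
One exists by Observation~\ref{obs-basic}(d). For every maximal $Q$,
Lemma~\ref{lem-absorb} shows that $\BD(Q)$ is the class of all finite
processes. \qed
\end{proof}

\begin{lemma}\rm\label{lem-max}
Let $N$ be a structural conflict net.

Then a BD-process of $N$ is maximal iff it contains a maximal process.
\end{lemma}
\begin{proof}
``Only if'' holds by Observation~\ref{obs-basic}(d). For ``if'', let $Q$ be
maximal and $Q\approx^\infty P\leq U$. Then $Q\sqsubseteq U$. By
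Lemma~\ref{lem-log}, for every finite $R\leq U$ both $w_s(R)$ and $w_s(Q)$ are
prefixes of $w_s(U)$. So $R$ agrees with $Q$, and $R\in\BD(Q)$ by
Lemma~\ref{lem-absorb}. Hence $U\sqsubseteq Q$, and $U\in[Q]$. \qed
\end{proof}

\noindent
Together these results give the main theorem of \cite{GGS11b}.

\begin{corollary}\rm\label{cor-main}
Let $N$ be a structural conflict net. The following are equivalent.
\begin{enumerate}
\item[(1)] $N$ is conflict-free.
\item[(2)] $N$ has exactly one maximal GR-process up to $\approx^\infty$.
\item[(3)] $N$ has exactly one maximal BD-process.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) and (2) are equivalent by Theorems~\ref{thm-conflict} and~\ref{thm-free},
and (2) and (3) by Lemma~\ref{lem-max}. \qed
\end{proof}

\section{The method extends to nets without binary conflicts}
\label{sec-general}

Two further results of \cite{GGS11b} concern arbitrary binary-conflict-free
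nets. Such a net has exactly one maximal run and, if it is countable, exactly
one maximal BD-process. In \cite{GGS22} it is shown that a countable one has a
$\sqsubseteq$-largest BD-process. Both papers argue by way of firing sequences.
We derive these results from Lemmas~\ref{lem-swap} and~\ref{lem-rewire}.

\begin{definition}\rm
A \emph{BD-run} is a non-empty class of finite processes that is closed under
$\approx$ and under taking prefixes, and is directed under $\sqsubseteq$.
BD-runs are ordered by inclusion.
\end{definition}

\noindent
A \emph{move} either appends an event to a process, or replaces the process by
a swapping equivalent one with equally many events. Moves go upwards in
$\sqsubseteq$, preserve finiteness, and never lead out of a maximal BD-process.
The next lemma is a counterpart for processes of Keller's confluence theorem
\cite{Kel75}.

\begin{lemma}\rm\label{lem-moves}
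Let $N$ be binary-conflict-free, $P$ a finite process, and $Q$ a process with
at most countably many events.

Then finitely many moves turn $Q$ into an extension of $P$.
\end{lemma}
\begin{proof}
By induction as in Lemma~\ref{lem-absorb}, we may assume that $P_0\leq Q$,
where $P$ arises from $P_0$ by appending an event with label $t$ that consumes
$X\subseteq P_0^\circ$. As events have finitely many predecessors, those of $Q$
outside $P_0$ can be listed in a finite or infinite sequence $e_1,e_2,\ldots$
that respects $\prec$. Let $Q_i\leq Q$ be formed by the events of $P_0$ and
$e_1,\ldots,e_i$.

We treat $e_1,e_2,\ldots$ in turn. When $e_1,\ldots,e_i$ have been treated, we
will have made finitely many swaps, all between conditions of $Q_i$. So by
Lemma~\ref{lem-swap}(2), for each $j\geq i$ the nodes of $Q_j$ form a prefix of
the current process, and this prefix is $\approx Q_j$. Let $R_i$ be the one for
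$j=i$. We maintain that $P_0=R_0\leq\cdots\leq R_i$ and $X\subseteq R_i^\circ$.

In the current process $\pre{e_{i+1}}\subseteq R_i^\circ$, so $\pi(R_i^\circ)$
enables each of $t$ and $u:=\pi(e_{i+1})$. If $u=t$, use Lemma~\ref{lem-rewire}
to let $e_{i+1}$ consume $X$. After renaming, the result extends $P$, and we
stop. If $u\neq t$, then $\pi(R_i^\circ)$ enables $\{t,u\}$, so there is
$Y\subseteq R_i^\circ\setminus X$ with $\pi(Y)=\pre u$. Use
Lemma~\ref{lem-rewire} to let $e_{i+1}$ consume $Y$. Then $R_i\leq R_{i+1}$ and
$X\subseteq R_{i+1}^\circ$.

If the case $u=t$ never occurs, let $R:=\bigcup_i R_i$. Then
$\BD(R)=\bigcup_i\BD(R_i)=\bigcup_i\BD(Q_i)=\BD(Q)$, so one move leads from $Q$
to $R$. As $P_0\leq R$ and $X\subseteq R^\circ$, appending an event and
renaming gives an extension of $P$. \qed
\end{proof}

\begin{theorem}\rm\label{thm-general}
Let $N$ be a binary-conflict-free net.
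\begin{enumerate}
\item[(1)] $N$ has exactly one maximal BD-run.
\item[(2)] If $S$ and $T$ are countable, then $N$ has exactly one maximal
  BD-process, and this is the $\sqsubseteq$-largest one.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) For finite $P$ and $Q$, Lemma~\ref{lem-moves} gives a finite $U$ with
$P\leq U$ and $Q\sqsubseteq U$. So the class of all finite processes is a
BD-run, and it includes every other.

(2) Now every process has countably many nodes, and the finite processes can be
listed up to isomorphism as $Q_1,Q_2,\ldots$, with repetitions allowed. As in
(1), choose finite processes $P_1\leq P_2\leq\cdots$ with $Q_i\sqsubseteq P_i$,
and let $L$ be their union. Then $\BD(L)$ contains all finite processes, so
$[L]$ is largest and hence maximal. If $[Q]$ is any maximal BD-process, then by
Lemma~\ref{lem-moves} each finite process is a prefix of a member of $[Q]$.
Thus $\BD(Q)=\BD(L)$. \qed
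\end{proof}

\end{document}
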